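# A proof without Bott elements of the coarse $\ell^p$-Novikov conjecture for subspaces of Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan and Wang proved that the $\ell^p$ coarse assembly map is injective for bounded geometry spaces that coarsely embed into a Hadamard manifold. We give a short proof based on a Mayer–Vietoris sequence and two Eilenberg swindles. It uses no twisted Roe algebras or almost flat Bott elements, and it does not need bounded geometry.

## 1. Introduction

A *Hadamard manifold* is a complete, simply connected Riemannian manifold of nonpositive sectional curvature.

**Theorem.** *Let $1<p<\infty$, and let $\Gamma$ be a metric space whose bounded subsets are finite. If $\Gamma$ coarsely embeds into a Hadamard manifold $M$, then the assembly map*
$$\mu=e_*:\varinjlim_d K_*(B^p_L(P_d(\Gamma)))\longrightarrow \varinjlim_d K_*(B^p(P_d(\Gamma)))\cong K_*(B^p(\Gamma))$$
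*is injective.*

**Previous work.** For $\Gamma$ of bounded geometry this is due to Shan and Wang, in [SW1] for $p=2$ and in [SW2] for general $p$. Their proof follows Yu [Y2] and has four parts.

1. Construct Roe and localization algebras twisted by the Clifford bundle of $M$, using $L^p$ tensor products.
2. Prove that the twisted assembly map is an isomorphism, by colouring a cover and using strong Lipschitz homotopy invariance.
3. Construct uniformly almost flat Bott idempotents and two Bott maps.
4. Prove that the localized Bott map is an isomorphism, by induction over skeleta and a product formula.

I know of no other proof. Later results for $\ell^q$ targets [WXYZ], and for $p=2$ with fibred embeddings [GLW] or Busemann targets [TW], also use twisted algebras and Bott classes. Zhang and Zhou [ZZ] proved that $\mu$ is bijective for spaces of finite asymptotic dimension, using quantitative $K$-theory.

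**What is new.** The proof below avoids all four parts and removes the bounded geometry hypothesis. It assumes only the standard facts listed in Section 2. In particular, it does not use the identification of $K_*(B_L^p)$ with $K$-homology.

Here is the idea. Let $f$ be the embedding, and let $\xi$ be a class on $P=P_d(\Gamma)$ with $e_*\xi=0$. Suspend $\xi$ to $P\times M$ and cut along the coordinates of $\exp_m^{-1}f(x)$. This lifts $\xi$ to a tube around the graph of $f$. The lift vanishes when we forget small-scale control in $x$ while keeping it in $m$. But in a larger Rips complex, the projection of the tube to $P$ is homotopic to a map that depends only on $m$. So $\xi$ vanishes there.

**Sources of ideas.** Localization algebras are due to Yu [Y1]. The time-shift swindle, and the quotient by paths that leave every compact set, follow Willett and Yu [WY, Chapter 6]. The Mayer–Vietoris argument follows [HRY], phrased with big families as in [BE]. Iterated cutting is familiar from multi-partitioned index theory; see [Z]. The use of $\exp_m^{-1}$ as a family over $m$ is classical in work on the Novikov conjecture; see [K, FW].

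## 2. Conventions

**The algebras.** Let $X$ be a proper metric space and $Z\subset X$ a countable dense set. Write $\chi_F$ for multiplication by the characteristic function of $F$. For a bounded operator $T$ on $\ell^p(Z\times\mathbb N)$, put
$$\operatorname{supp}T=\{(x,y):\chi_{\{x\}}T\chi_{\{y\}}\ne0\}.$$
The *propagation* of $T$ is the supremum of the distance on its support. The operator is *locally compact* if $T\chi_K$ and $\chi_KT$ are compact for every compact $K$.

The algebra $B^p(X)$ is the closure of the locally compact operators of finite propagation. The algebra $B_L^p(X)$ is the closure, in the supremum norm, of the bounded, uniformly continuous families $(T_t)_{t\ge0}$ of such operators whose propagation is bounded in $t$ and tends to $0$. Evaluation is $e(T)=T_0$.

The definitions in [SW2] differ in two respects, but give the same closures. First, operators there have finitely many nonzero entries over each bounded set. To arrange this, truncate $T\chi_{F_j}$ to a finite matrix with error $2^{-j}\varepsilon$, where $F_j$ is the $j$th annulus about a point. Second, propagation there need not be bounded in $t$. Piecewise linear approximation on an initial interval removes this difference.

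**Geometry.** The Rips complex $P_d(\Gamma)$ has a simplex for each subset of diameter at most $d$. Its standard metric is proper, induces the simplicial topology, and gives each simplex diameter at most $1$. The inclusions $\Gamma\to P_d(\Gamma)\to P_{d'}(\Gamma)$ are $1$-Lipschitz coarse equivalences [WY, §7.2].

In a Hadamard manifold, balls are convex and each $\exp_m$ is a diffeomorphism. The vector $\exp_m^{-1}(z)$ is continuous in $(z,m)$, is $1$-Lipschitz in $z$, and has length $d_M(z,m)$.

**$K$-theory of Banach algebras.** We use homotopy invariance, continuity, additivity for orthogonal homomorphisms, and the six-term sequence [B]. The six-term sequence gives a natural Mayer–Vietoris sequence for closed ideals $I^\pm\subset A$ with $I^++I^-=A$, because $I^+/(I^+\cap I^-)\cong A/I^-$. We also use the following fact.

**(Conjugation.)** Let $\alpha:A\to B$ be a bounded homomorphism into a closed ideal of a unital Banach algebra $D$. Suppose that $v,w\in D$ satisfy $vwv=v$ and $wvw=w$, and that $wv$ acts as a unit on $\alpha(A)$. Then $v\alpha(\cdot)w$ and $\alpha$ induce the same map on $K$-theory.

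Indeed, the involution $\begin{pmatrix}1-wv&w\\ v&1-vw\end{pmatrix}$ conjugates $\alpha\oplus0$ to $0\oplus v\alpha w$.

## 3. A homology theory with mixed control

From now on, a *space* is a second countable, locally compact Hausdorff space $Y$ together with a metric $\rho:Y\times Y\to[0,\infty]$. The metric need not be related to the topology.

A map is *bornologous* if, for each finite $R$, it sends pairs at distance at most $R$ to pairs at uniformly bounded distance. A *morphism* is a proper, continuous, bornologous map. Closed subsets carry the restricted metric, and products carry the sum metric.

Write $Y^{\rm top}$ for the same topological space with all distinct points at infinite distance. Every proper continuous map out of $Y^{\rm top}$ is a morphism. In particular, the identity $Y^{\rm top}\to Y$ is one.

**Whenever $\mathbb R^n$ or an interval is a factor of a space, it carries this top structure.** Thus two points of $Y\times\mathbb R^n$ are at finite distance only if their second coordinates agree. A *homotopy* is a morphism defined on $Y\times[0,1]$.

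An increasing sequence of closed sets $Y_r\subset Y$ is *big* if, for all $r$ and all finite $R$, the set $\{y:\rho(y,Y_r)\le R\}$ lies in the interior of some $Y_s$.

**Proposition 1.** *There is a functor $h_*$ from spaces to $\mathbb Z/2$-graded abelian groups with the following properties.*

**(H1)** *If $(Y_r^+)$ and $(Y_r^-)$ are big and $Y_1^+\cup Y_1^-=Y$, there is an exact sequence*
$$\cdots\to h_{*+1}(Y)\xrightarrow{\ \partial\ }\varinjlim_r h_*(Y_r^+\cap Y_r^-)\to\varinjlim_r\big(h_*(Y_r^+)\oplus h_*(Y_r^-)\big)\to h_*(Y)\to\cdots.$$
*It is natural for morphisms that carry each member of each family into a member of the corresponding family.*

**(H2)** *$h_*(Y\times[0,\infty))=0$ for every space $Y$.*

**(H3)** *For a proper metric space $X$ there is an isomorphism $K_*(B_L^p(X))\cong h_*(X^{\rm top})$, natural for inclusions of Rips complexes. It carries $\ker e_*$ into the kernel of $h_*(X^{\rm top})\to h_*(X)$.*

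We prove this in Section 5. First we draw two formal consequences. Throughout, $\mathrm{pr}$ denotes projection onto the first factor.

**Lemma 2.** *Homotopic morphisms induce the same map on $h_*$.*

*Proof.* Given $-\infty\le a<b\le\infty$, choose strictly monotone sequences $a_r\downarrow a$ and $b_r\uparrow b$ with $a_1<b_1$. The families $Y\times[a_r,\infty)$ and $Y\times(-\infty,b_r]$ are big in $Y\times\mathbb R$. By (H1) and (H2),
$$\partial:h_{*+1}(Y\times\mathbb R)\xrightarrow{\ \cong\ }G(a,b):=\varinjlim_r h_*(Y\times[a_r,b_r]).\tag{1}$$
By naturality, every map $G(a,b)\to G(-\infty,\infty)$ is an isomorphism.

Extend a homotopy $g=(g_s)$ constantly for $s\le0$ and $s\ge1$. Then $g_*$ and $\mathrm{pr}_*$ are defined on $G(-\infty,\infty)$. On the image of $G(-\infty,0)$ we have $g_*=g_{0*}\mathrm{pr}_*$. On the image of $G(1,\infty)$ we have $g_*=g_{1*}\mathrm{pr}_*$. Both images are the whole group, and $\mathrm{pr}_*$ is split surjective. Hence $g_{0*}=g_{1*}$. ∎

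A *cutting function* is a continuous map $u=(u_1,\dots,u_n):Y\to\mathbb R^n$ that is bornologous for the Euclidean metric on the target. Put
$$Y_r^i=\{y:|u_1(y)|,\dots,|u_i(y)|\le r\},\qquad Y_r^0=Y.$$
Inside $Y_r^{i-1}$, the families $\{u_i\ge-s\}_{s\ge1}$ and $\{u_i\le s\}_{s\ge1}$ are big. Their boundary maps are compatible as $r$ grows, so they give maps $\varinjlim_r h_{*+1}(Y_r^{i-1})\to\varinjlim_r h_*(Y_r^i)$. Composing these for $i=1,\dots,n$ defines
$$\partial_u:h_{*+n}(Y)\longrightarrow\varinjlim_r h_*\big(u^{-1}([-r,r]^n)\big).$$
For any morphism $g$ into $Y$, naturality in (H1) gives
$$g_*\,\partial_{u\circ g}=\partial_u\,g_*.\tag{2}$$

**Lemma 3.** *Let $q:Y\times\mathbb R^n\to\mathbb R^n$ be the second projection. Then*
$$\sigma=\mathrm{pr}_*\partial_q:h_{*+n}(Y\times\mathbb R^n)\to h_*(Y)$$
*is an isomorphism, natural in $Y$.*

*Proof.* Each of the $n$ boundary maps is a direct limit of isomorphisms of the form (1). The projection $Y\times[-r,r]^n\to Y$ induces an isomorphism by Lemma 2. Naturality follows from (2). ∎

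## 4. Proof of the theorem

Let $f:\Gamma\to M$ be a coarse embedding, and let $n=\dim M$. An element of $\ker\mu$ is represented on some $P=P_d(\Gamma)$ by a class killed by $e_*$. By (H3), this is a class
$$\xi\in h_*(P^{\rm top})\quad\text{whose image in }h_*(P)\text{ is zero.}$$
We must show that $\xi$ vanishes in $h_*(P_{d'}(\Gamma)^{\rm top})$ for some $d'\ge d$.

**Step 1: a cutting function.** Extend $f$ continuously to $P$, one skeleton at a time, sending each simplex into the convex hull of the images of its vertices. This is possible because convex sets are contractible. Since balls are convex, there is a constant $c$ such that
$$d_M(f(x),f(\gamma))\le c\quad\text{whenever $\gamma$ is a vertex of a simplex containing $x$.}\tag{3}$$
Hence $f:P\to M$ is proper and bornologous.

Fix $o\in M$, and identify $M$ topologically with $T_oM=\mathbb R^n$ through $\exp_o$. Let $\tau_m:T_mM\to T_oM$ be parallel transport along the geodesic from $m$ to $o$. Put
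$$\lambda(z,m)=-\tau_m\exp_m^{-1}(z).$$
This map is continuous and satisfies
$$|\lambda(z,m)-\lambda(z',m)|\le d_M(z,z'),\qquad |\lambda(z,m)|=d_M(z,m),\qquad \lambda(o,m)=m.\tag{4}$$

Points of $P\times\mathbb R^n$ at finite distance have the same second coordinate. So by (4),
$$u(x,m)=\lambda(f(x),m)$$
is a cutting function on $P\times\mathbb R^n$, and also on $P^{\rm top}\times\mathbb R^n$. On the tube
$$N_r=u^{-1}([-r,r]^n)\subset P\times\mathbb R^n$$
we have $d_M(f(x),m)\le r\sqrt n$. In particular, $\mathrm{pr}:N_r\to P$ is proper.

**Step 2: lift $\xi$ to a tube.** Let $\eta=\sigma^{-1}\xi\in h_{*+n}(P^{\rm top}\times\mathbb R^n)$. By Lemma 3, its image in $h_{*+n}(P\times\mathbb R^n)$ is zero. By (2), for some $r$ the class $\partial_u\eta$ is represented by
$$\zeta\in h_*(N_r^{\rm top})\quad\text{whose image in }h_*(N_r)\text{ is zero.}\tag{5}$$

Consider the maps
$$\Phi_s(x,m)=\big(x,\lambda(sf(x),m)\big),\qquad 0\le s\le1,$$
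where $sf(x)$ is computed in $\mathbb R^n$. If $\Phi_s(x,m)$ stays in a compact set, then so do $x$ and $sf(x)$, and hence so does $m$ by (4). Thus $(\Phi_s)$ is a homotopy of morphisms of $P^{\rm top}\times\mathbb R^n$. We have $\Phi_0=\mathrm{id}$, $q\Phi_1=u$ and $\mathrm{pr}\,\Phi_1=\mathrm{pr}$. By (2) and Lemma 2,
$$\mathrm{pr}_*\zeta=\mathrm{pr}_*\Phi_{1*}\partial_u\eta=\mathrm{pr}_*\partial_q\Phi_{1*}\eta=\sigma\eta=\xi.\tag{6}$$

**Step 3: map the tube to a larger Rips complex.** Put $R=c+r\sqrt n+1$ and
$$\varphi_\gamma(m)=\max\{0,\,R-d_M(m,f(\gamma))\}\qquad(\gamma\in\Gamma).$$
These functions form a locally finite family. Since $f$ is a coarse embedding, we can choose $d'\ge d$ such that $d_M(f(\gamma),f(\gamma'))\le2R$ implies $d_\Gamma(\gamma,\gamma')\le d'$. Let $\iota:P\to P'=P_{d'}(\Gamma)$ be the inclusion.

For $(x,m)\in N_r$, the points $\gamma$ with $\varphi_\gamma(m)>0$ span a simplex of $P'$. By (3), this simplex contains $x$. It also contains
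$$\nu(x,m)=\frac{\sum_\gamma\varphi_\gamma(m)\,\gamma}{\sum_\gamma\varphi_\gamma(m)}.$$
So there is a straight-line homotopy from $\iota\circ\mathrm{pr}$ to $\nu$. It is proper, because it stays within distance $1$ of the proper map $\iota\circ\mathrm{pr}$. By (6) and Lemma 2,
$$\iota_*\xi=\iota_*\mathrm{pr}_*\zeta=\nu_*\zeta\quad\text{in }h_*((P')^{\rm top}).$$

Finally, $\nu$ depends only on $m$, so it identifies any two points of $N_r$ at finite distance. It therefore factors as a composite of morphisms
$$N_r^{\rm top}\longrightarrow N_r\longrightarrow (P')^{\rm top}.$$
By (5), $\nu_*\zeta=0$. Hence $\iota_*\xi=0$. ∎

## 5. Proof of Proposition 1

### The functor

Fix a set $\Omega\supset\mathbb N$ of cardinality continuum, and put $E_Y=\ell^p(Y\times\Omega)$ with counting measure. Define supports and local compactness as in Section 2.

With this module, every map $g:Y\to Y'$ lifts to an injection $Y\times\Omega\to Y'\times\Omega$. We call the induced isometry $V:E_Y\to E_{Y'}$ a *cover* of $g$. Its transpose $V^+$ is a contraction, and $V^+V=1$. Countably many maps can be lifted to injections with disjoint images. We then call the covers *disjoint*.

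A *path* is a bounded, uniformly norm-continuous family $(T_t)_{t\ge0}$ of operators on $E_Y$ such that both coordinate projections are proper on the closure of $\bigcup_t\operatorname{supp}T_t$. Its *limit support* is
$$\Lambda(T)=\{\lim_i(y_i,y_i'):(y_i,y_i')\in\operatorname{supp}T_{t_i},\ t_i\to\infty\}\subset Y\times Y.$$
Properness lets us pass to convergent subsequences of intermediate points, so $\Lambda(ST)\subset\Lambda(S)\circ\Lambda(T)$. Hence the paths with $\rho$ bounded on $\Lambda(T)$ form a unital algebra $\mathcal D(Y)$. Those with every $T_t$ locally compact form an ideal $\mathcal A(Y)$.

Again by properness, the seminorm
$$\|T\|_{\lim}=\sup_{K\text{ compact}}\ \limsup_{t\to\infty}\|T_t\chi_K\|$$
is submultiplicative and vanishes when $\Lambda(T)$ is empty. Let $A(Y)\subset D(Y)$ be the Hausdorff completions of $\mathcal A(Y)\subset\mathcal D(Y)$, and define
$$h_*(Y)=K_*(A(Y)).$$

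If $V$ covers a morphism $g:Y\to Y'$, then
$$\Lambda(VTV^+)=(g\times g)\Lambda(T),\qquad V^+\chi_K=\chi_{g^{-1}K}V^+.$$
So $T\mapsto VTV^+$ gives an isometric homomorphism $A(Y)\to A(Y')$. Two covers $V_1,V_2$ of $g$ induce the same map on $K$-theory, by Conjugation with $v=V_2V_1^+$ and $w=V_1V_2^+$. Covers compose, so $h_*$ is a functor. For closed $F\subset Y$, the obvious cover identifies $A(F)$ with $\chi_FA(Y)\chi_F$.

### Proof of (H1)

Let $(Y_r)$ be big and let $T\in\mathcal A(Y)$. Given $r$, the paths
$$(1-\chi_{Y_s})T\chi_{Y_r}\quad\text{and}\quad\chi_{Y_r}T(1-\chi_{Y_s})$$
have empty limit support for large $s$, so they vanish in $A(Y)$. Thus $I=\overline{\bigcup_rA(Y_r)}$ contains $A(Y)\chi_{Y_r}$ and $\chi_{Y_r}A(Y)$ for every $r$. In particular, $I$ is an ideal. Also $\chi_{Y_r}a\chi_{Y_r}\to a$ for every $a\in I$.

Let $I^\pm$ be the ideals of the two given families. Writing $a=a\chi_{Y_1^+}+a(1-\chi_{Y_1^+})\chi_{Y_1^-}$ shows that $I^++I^-=A(Y)$. Applying both compressions to an element of $I^+\cap I^-$ shows that
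$$I^+\cap I^-=\overline{\textstyle\bigcup_r A(Y_r^+\cap Y_r^-)}.$$
The Mayer–Vietoris sequence of $I^\pm$ and continuity give the exact sequence. It is natural because a cover of a morphism restricts to covers of its restrictions. ∎

### Proof of (H2)

Put $W=Y\times[0,\infty)$. For $k\ge0$ and $j\ge1$, choose disjoint covers $V_{k,j}$ of the translations $(y,a)\mapsto(y,a+k/j)$. For $t\in[j-1,j]$, set
$$V_k(t)=\cos\theta\;V_{k,j}+\sin\theta\;V_{k,j+1},\qquad\theta=\tfrac\pi2(t-j+1).\tag{7}$$
Let $V_k^+(t)$ be the transpose. Then $V_k^+V_l=\delta_{kl}$. All these families have norm at most $2$ and are $\pi$-Lipschitz in $t$. For $T\in\mathcal A(W)$, put
$$\Sigma(T)=\sum_{k\ge0}V_kTV_k^+,\qquad v=\sum_{k\ge0}V_{k+1}V_k^+,\qquad w=\sum_{k\ge0}V_kV_{k+1}^+.$$
In each sum, different terms use disjoint rows and disjoint columns. So the sums converge strongly and define bounded, uniformly continuous families.

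We check their supports at a time $t\in[j-1,j]$. A pair in the support of a $k$th term comes from a pair in $\operatorname{supp}T_t$, or from the diagonal in the case of $v$ and $w$. Its two points have been translated by amounts $b,b'\in[\frac{k}{j+1},\frac{k+1}{j}]$, so
$$|b-b'|\le\frac{1+\min(b,b')}{j}.$$
Suppose one of the translated points stays in a compact set. Then $\min(b,b')$ is bounded. It follows that the other point also stays in a compact set, that only finitely many $k$ occur for each $t$, and that $b-b'\to0$ as $t\to\infty$.

Therefore $v$ and $w$ are paths with limit support in the diagonal. Likewise $\Sigma(T)$ is a path of locally compact operators whose limit support consists of simultaneous translates of pairs in $\Lambda(T)$. So $v,w\in\mathcal D(W)$ and $\Sigma(T)\in\mathcal A(W)$. Also $V_0,V_0^+\in\mathcal D(W)$, as they are supported on the diagonal.

For compact sets of the form $K=K'\times[0,a]$ we have $V_k^+\chi_K=\chi_KV_k^+\chi_K$. Hence $\|\Sigma(T)\|_{\lim}\le4\|T\|_{\lim}$, and $\Sigma$ extends to an endomorphism of $A(W)$. It is an orthogonal sum
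$$\Sigma(T)=V_0TV_0^++v\,\Sigma(T)\,w.$$
By Conjugation, $\Sigma_*=\mathrm{id}+\Sigma_*$. Thus $h_*(W)=0$. ∎

### Proof of (H3)

**The module.** We may form $B^p(X)$ and $B_L^p(X)$ on $E_X$ without changing their $K$-theory. This is the usual independence of the module (compare [ZZ, §2]), and we recall the argument.

Compact operators are norm limits of finite matrices, so each element of either algebra lives on a countable set $Z'\times\Omega'\supset Z\times\mathbb N$. By continuity, it suffices to consider one such enlargement. Choose injections $Z'\times\Omega'\to Z\times\mathbb N$ with disjoint images, the $j$th moving points of $X$ by at most $1/j$. Interpolate them as in (7) to obtain $V(t)$. By Conjugation, $T\mapsto VTV^+$ is inverse on $K$-theory to the inclusion of localization algebras. For $B^p(X)$, use $V(0)$.

**Two algebras with zero $K$-theory.** Let $\mathcal C$ consist of the paths of locally compact operators on $E_X$ whose propagation is bounded in $t$. Let $\mathcal L\subset\mathcal C$ consist of those whose propagation tends to $0$. Define ideals of $\mathcal C$ and $\mathcal L$, respectively, by
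$$\mathcal J_0=\{T\in\mathcal C:T_0=0\},$$
$$\mathcal J_\infty=\{T\in\mathcal L:\text{for each compact }K,\ T_t\chi_K=0\text{ for all large }t\}.$$
Write $C$, $L=B_L^p(X)$, $J_0$ and $J_\infty$ for the closures in the supremum norm. We claim that
$$K_*(J_0)=K_*(J_\infty)=0.\tag{8}$$

Choose disjoint covers $U_0,U_1,\dots$ of the identity, and put
$$\Sigma_s(T)_t=\sum_{k\ge0}U_k\,T_{t\pm(k+s)}\,U_k^+,\qquad0\le s\le1.$$
Use the plus sign for $\mathcal J_\infty$. Use the minus sign for $\mathcal J_0$, setting $T_t=0$ for $t<0$. For fixed $t$ and compact $K$, only finitely many terms survive multiplication by $\chi_K$ on either side. So the sum is locally compact, and it inherits the other defining conditions from $T$.

Thus the $\Sigma_s$ extend to contractive endomorphisms of the closure. They form a homotopy, by uniform continuity in $t$. With the multipliers $v=\sum_k U_{k+1}U_k^+$ and $w=\sum_k U_kU_{k+1}^+$, we have an orthogonal sum
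$$\Sigma_0(T)=U_0TU_0^++v\,\Sigma_1(T)\,w.$$
Hence $\Sigma_{0*}=\mathrm{id}+\Sigma_{1*}=\mathrm{id}+\Sigma_{0*}$, which proves (8).

**The isomorphism.** The inclusion $\mathcal L\subset\mathcal A(X^{\rm top})$ induces a contractive homomorphism
$$\Theta:L/J_\infty\to A(X^{\rm top}).$$
Let $T\in\mathcal A(X^{\rm top})$ and $\varepsilon>0$. For $j\ge1$ let $F_j$ be the closed ball of radius $j$ about a fixed point, and let $F_0=\emptyset$. Since $\Lambda(T)$ lies in the diagonal, the propagation of $T_t\chi_{F_j}$ tends to $0$ for each $j$. Choose times $t_j$ with $t_{j+1}\ge t_j+1$ such that, for $t\ge t_j$, the operator $T_t\chi_{F_j}$ has propagation at most $1/j$ and norm at most $\|T\|_{\lim}+\varepsilon$.

Let $\psi_t=0$ for $t\le t_1$, and let $\psi_t$ pass linearly from $\chi_{F_{j-1}}$ to $\chi_{F_j}$ on $[t_j,t_{j+1}]$. Then
$$T\psi\in\mathcal L,\qquad\sup_t\|T_t\psi_t\|\le\|T\|_{\lim}+\varepsilon,\qquad\|T-T\psi\|_{\lim}=0.$$
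So $\Theta$ has dense range. If $T\in\mathcal L$, then $T-T\psi\in\mathcal J_\infty$, so the same estimate shows that $\Theta$ is isometric. Hence $\Theta$ is an isomorphism, and (8) gives
$$K_*(B_L^p(X))\cong h_*(X^{\rm top}).$$
For an inclusion of Rips complexes, the inclusion of modules induces the maps on both sides. This gives naturality.

**The kernel.** The map $e:L\to B^p(X)$ is onto, since $b$ lifts to $t\mapsto\max\{0,1-t\}\,b$. So every class in $\ker e_*$ comes from $K_*(\ker e)$.

We have $\ker e\subset J_0$. Indeed, if $S\in\mathcal L$ approximates an element of $\ker e$, then so does $(S_t-S_0)_t\in\mathcal J_0$. The map $L\to A(X)$ extends to $C$, because $\mathcal C\subset\mathcal A(X)$. Its restriction to $\ker e$ therefore factors through $J_0$, and is zero on $K$-theory by (8). ∎

This proves Proposition 1 and completes the proof of the theorem.
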